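\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\Ih}{\widehat{\mathfrak{I}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Algebraic realizability of almost $\iota$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which almost local equivalence classes contain a genuine $\iota$-complex, solving a realizability problem of Dai, Hom, Stoffregen and Truong. Infinitely many of these classes do not arise from the Seiberg--Witten Floer spectrum of any homology sphere.
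\end{abstract}

\maketitle

\section{Introduction}

Involutive Heegaard Floer homology, due to Hendricks and Manolescu \cite{HM}, attaches to an oriented integer homology sphere $Y$ a chain complex $CF^-(Y)$ over $\F[U]$ together with a homotopy involution $\iota$. Hendricks, Manolescu and Zemke \cite{HMZ} organized such pairs, called $\iota$-complexes, into a local equivalence group $\I$. They obtained a homomorphism $h\colon\Theta^3_\Z\to\I$ from the homology cobordism group.

Direct computation in $\I$ is hard. Dai, Hom, Stoffregen and Truong \cite{DHST} therefore imposed the conditions involving $\iota$ only modulo $U$. The resulting almost local equivalence group $\Ih$ is totally ordered. Each of its elements is named by a standard complex $C(a_1,b_1,\dots,a_n,b_n)$, where the $a_k$ are signs and the $b_k$ are nonzero integers. This description led to their $\Z^\infty$ summand of $\Theta^3_\Z$. It has since been used to show that Seifert fibered spaces do not generate $\Theta^3_\Z$ \cite{HHSZ1,HHSZ2}, and has been recast in terms of immersed curves \cite{Ros}.

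The forgetful map $\I\to\Ih$ is not onto, and \cite{DHST} raises the problem of which standard complexes are realized. The subgroup spanned by Seifert fibered spaces is described in \cite{DHST}, and infinitely many independent classes outside it are constructed in \cite{HHSZ2}. As far as we know, the image of $\I$ has not been determined before. Our main theorem determines it.

\begin{theorem}\label{thm:main}
The class of $S=C(a_1,b_1,\dots,a_n,b_n)$ lies in the image of $\I\to\Ih$ if and only if $S$ has a coherent partial lift (Def.~\ref{def:lift}). In that case it contains an $\iota$-complex with $4n+3$ generators. Algorithm~\ref{alg} decides the question by checking the sign rule
\begin{equation}\label{eq:sign}
\frac1{b_{k-1}}+\frac1{b_k}\neq0,\qquad a_k=-\sgn\Bigl(\frac1{b_{k-1}}+\frac1{b_k}\Bigr)\qquad(1\le k\le n),
\end{equation}
where $1/b_0$ means $0$, and then solving one linear system over $\F=\Z/2\Z$.

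Suppose that \eqref{eq:sign} holds. If every fold is good (Def.~\ref{def:good}), then the class lies in the image. In particular, it does so if $|b_k+b_{k+1}|\ge2$ for all $k$. When all $|b_k|\ge2$, the condition on folds is also necessary.
\end{theorem}

The method comes from Popovi\'c's solution \cite{Pop} of the corresponding problem for knot Floer complexes modulo $UV$. He shows that it suffices to solve $\partial^2=0$ to second order in $UV$. The remaining error is absorbed by a second copy of the complex, whose unwanted homology is then removed by long arrows. The underlying two-by-two matrix goes back to the homological algebra of hypersurfaces \cite{Eis,ADS}. The paths followed in Definition~\ref{def:good} are also modeled on the tunnels of \cite{Pop}.

The literal analogue of Popovi\'c's theorem is false in our setting. The relation $\iota^2=1$ holds only up to homotopy, so the error term need not commute with $\iota$. This produces a further obstruction, which we call coherence. Section~\ref{sec:N} shows that it does occur. The same obstruction separates $\iota$-complexes from the complexes of Seiberg--Witten theory.

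\begin{theorem}\label{thm:pin}
For each $m\ge2$, the class of $P_m=C(-,1,-,m,-,-m-1,-,1)$ lies in the image of $\I$. It is not the class of the $\iota$-complex of any $\Pin$-space of type SWF (Section~\ref{sec:P}). In particular, it does not arise from the Seiberg--Witten Floer spectrum of a homology sphere.
\end{theorem}

We do not determine the image of $h$. The involution $\iota$ is expected to correspond to the action of $j\in\Pin$ \cite{HM}. If the two theories give the same local classes, then Theorem~\ref{thm:pin} implies that $h$ is not surjective. That comparison is neither proved nor used here.

\section{Background and previous work}

This section fixes notation and recalls what we need from \cite{HMZ,DHST}.

\subsection{Involutive complexes}

A \emph{complex} is a finitely generated, free, $\Z$-graded chain complex over $\F[U]$, where $\deg U=-2$. Maps are $\F[U]$-linear and homogeneous. We write $[f,g]=fg+gf$. The notation $f\simeq g$ means that $f+g=[\partial,K]$ for some $K$, and $f\equiv g$ means congruence modulo $U$.

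A complex is \emph{reduced} if $\partial\equiv0$. Every complex is the direct sum of a reduced complex and a contractible one. We will often use that if $Uf$ is a chain map, then so is $f$.

\begin{definition}
Let $C$ be a complex with $H_*(C)/\text{torsion}\cong\F[U]$, generated in degree $0$. Let $\iota\colon C\to C$ have degree $0$. The pair $(C,\iota)$ is
\begin{itemize}
\item[--] an \emph{$\iota$-complex} if $[\partial,\iota]=0$ and $\iota^2\simeq1$;
\item[--] an \emph{almost $\iota$-complex} if $[\partial,\iota]\equiv0$ and $\iota^2+1\equiv[\partial,K]$ for some $K$.
\end{itemize}
\end{definition}

\begin{definition}
Let $f$ be a chain map of degree $0$ between two such pairs that induces an isomorphism on $U^{-1}H_*$. It is \emph{local} if $f\iota\simeq\iota f$, and \emph{almost local} if $f\iota+\iota f\equiv[\partial,K]$ for some $K$. Two pairs are \emph{(almost) locally equivalent} if there are (almost) local maps in both directions.
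\end{definition}

Under tensor product, the two sets of equivalence classes form the groups $\I$ and $\Ih$. We have shifted gradings so that the $d$-invariant is $0$, which discards only an overall grading shift. Between reduced complexes, an almost local map satisfies $f\iota\equiv\iota f$.

\subsection{Standard complexes}

\begin{definition}
Let $a_k\in\{+,-\}$ and $b_k\in\Z\setminus\{0\}$ for $1\le k\le n$. The \emph{standard complex} $S=C(a_1,b_1,\dots,a_n,b_n)$ has basis $T_0,\dots,T_{2n}$ and $\iota=1+\omega_0$, where
\[
\begin{array}{llll}
\omega_0T_{2k-1}=T_{2k-2}&\text{if }a_k=+,\qquad&\partial T_{2k}=U^{b_k}T_{2k-1}&\text{if }b_k>0,\\[2pt]
\omega_0T_{2k-2}=T_{2k-1}&\text{if }a_k=-,&\partial T_{2k-1}=U^{|b_k|}T_{2k}&\text{if }b_k<0.
\end{array}
\]
All other values of $\omega_0$ and $\partial$ on the basis are zero, and $\deg T_0=0$.
\end{definition}

\begin{theorem}[\cite{DHST}]
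Every almost $\iota$-complex is almost locally equivalent to exactly one standard complex.
\end{theorem}

Fix a standard complex $S$. For a basis element $x$, let $x'$ be the other end of its $\partial$-arrow and $x^*$ the other end of its $\omega_0$-arrow. Thus $x'$ exists unless $x=T_0$, and $x^*$ exists unless $x=T_{2n}$. Put
\[
p(T_{2k})=b_k,\qquad p(T_{2k-1})=-b_k,\qquad\lambda(x)=1/p(x),\qquad\lambda(T_0)=0.
\]
The sources of $\partial$-arrows are the elements with $\lambda>0$. Similarly, let $\mu(x)$ be $1$ if $x$ is the source of an $\omega_0$-arrow, $-1$ if it is a target, and $0$ if $x=T_{2n}$.

We write $f_{yx}$ for the coefficient of $y$ in $f(x)$, and $E_{yx}$ for the matrix unit sending $x$ to $y$. Let $\cL$ be the space of matrices $Z$ over $\F$ such that
\begin{equation}\label{eq:L}
Z_{yx}=0\ \text{ if }\lambda(x)<\lambda(y),\qquad Z_{yx}=Z_{y'x'}\ \text{ if }\lambda(x)=\lambda(y)\ne0.
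\end{equation}
This is a graded subspace.

\begin{lemma}\label{lem:maps}
Let $Z$ be a homogeneous matrix over $\F$.
\begin{enumerate}
\item $Z$ is the reduction modulo $U$ of a chain map $S\to S$ if and only if $Z\in\cL$. One such chain map is
\[
\widehat Z=Z+\sum U^{p(y)-p(x)}Z_{yx}E_{y'x'},
\]
where the sum runs over pairs with $\lambda(x)>\lambda(y)$ and $\lambda(x)\lambda(y)>0$.
\item $[\omega_0,Z]=0$ if and only if
\begin{equation}\label{eq:M}
Z_{yx}=0\ \text{ if }\mu(x)<\mu(y),\qquad Z_{yx}=Z_{y^*x^*}\ \text{ if }\mu(x)=\mu(y)\ne0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing the entries of $\partial f$ and $f\partial$ shows that $f$ is a chain map exactly when
\begin{gather*}
f_{yx}=0\quad\text{if }\sgn\lambda(x)<\sgn\lambda(y),\\
f_{y'x'}=U^{p(y)-p(x)}f_{yx}\quad\text{if }\lambda(x)\lambda(y)>0.
\end{gather*}
In the second case, $p(y)>p(x)$ if and only if $\lambda(x)>\lambda(y)$. Hence the reduction of a chain map satisfies \eqref{eq:L}. Conversely, if $Z\in\cL$, then $\widehat Z$ satisfies both equations and has the same degree as $Z$. The same comparison for $\omega_0Z$ and $Z\omega_0$ gives (2).
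\end{proof}

The \emph{itinerary} of $x$ is the sequence
\[
I(x)=\bigl(\lambda(x),\ \mu(x'),\ \lambda(x'^{*}),\ \mu((x'^{*})'),\ \dots\bigr),
\]
stopped at its first zero. It records the arrows met on walking from $x$ to an end of $S$. The length of $I(T_{2k})$ is $2k+1$ and that of $I(T_{2k-1})$ is $2n-2k+2$. So distinct basis elements have distinct itineraries, and lexicographic comparison orders the basis totally.

The following rigidity property is familiar from \cite{DHST}. We include the short proof.

\begin{lemma}\label{lem:rigid}
Every almost local map $f\colon S\to S$ is an isomorphism.
\end{lemma}

\begin{proof}
The reduction $Z$ of $f$ satisfies \eqref{eq:L} and \eqref{eq:M}. Applying these alternately shows that $Z_{yx}=1$ forces $I(x)\ge I(y)$, so $Z$ is triangular. They also show that all diagonal entries are equal. The diagonal entry at $T_0$ is $1$, because $T_0$ generates $U^{-1}H_*(S)$. Thus $Z$ is invertible, and so is $f$ by the graded Nakayama lemma.
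\end{proof}

\section{Algebraic realizability}

We now define the obstructions and prove that they are complete.

\begin{definition}\label{def:lift}
The class of $S$ is \emph{algebraically realizable} if it contains an $\iota$-complex.

A \emph{partial lift} of $S$ is a pair of chain maps $\omega,t\colon S\to S$, of degrees $0$ and $4$, such that
\[
\omega\equiv\omega_0\qquad\text{and}\qquad\omega^2\simeq U^2t.
\]
It is \emph{coherent} if $U[\omega,t]\simeq0$.
\end{definition}

Every partial lift satisfies $U^2[\omega,t]\simeq0$. Coherence asks for one power of $U$ less.

\begin{example}\label{ex:basic}
Let $S=C(-,2,-,-b)$ with $b\ge3$. Drawing $\omega_0$ dashed, this is
\[
T_0\dashrightarrow T_1\xleftarrow{\ U^2\ }T_2\dashrightarrow T_3\xrightarrow{\ U^b\ }T_4.
\]
The degrees of the generators are $0,0,-3,-3,2b-4$. Any chain map $\omega\equiv\omega_0$ has $\omega T_1=U^{b-2}T_4$ and $\omega T_4=0$. Hence $\omega^2T_0=U^{b-2}T_4$, which is nonzero in homology. So no lift of $\omega_0$ makes $S$ itself an $\iota$-complex.

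For $b=3$ this homology class is not divisible by $U^2$, and there is no partial lift. For $b\ge4$ there is a coherent partial lift, with $t=U^{b-4}E_{T_4T_0}$.
\end{example}

The sign rule \eqref{eq:sign} says that $\lambda(u)>\lambda(v)$ whenever $\omega_0u=v$. Assume that it holds. A \emph{fold} is an $\omega_0$-arrow $u\to v$ with $p(v)=p(u)+1$. Folds correspond to the indices $k$ with $|b_k+b_{k+1}|=1$. Put
\[
W_0=\sum_{\text{folds }u\to v}E_{v'u'},\qquad\partial_1=\sum_{p(x)=1}E_{x'x}.
\]
Then $\widehat\omega_0$ is congruent to $\omega_0+UW_0$, and $\partial$ to $U\partial_1$, modulo $U^2$. Consider the following linear system in two unknown matrices $W$ and $H$ over $\F$:
\begin{equation}\label{eq:sys}
W\in W_0+\cL,\qquad[\omega_0,W]=[\partial_1,H],\qquad[\omega_0,H]\in\cL.
\end{equation}

\begin{proposition}\label{prop}
For a standard complex $S$, these conditions are equivalent.
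\begin{enumerate}
\item The class of $S$ is algebraically realizable.
\item $S$ has a coherent partial lift.
\item The sign rule \eqref{eq:sign} holds and the system \eqref{eq:sys} has a solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{lem:nec}, \ref{lem:suf} and~\ref{lem:lin} below.
\end{proof}

In the next two proofs $G$ denotes a genuine $\iota$-complex and $\Omega=1+\iota$, so that the condition $\iota^2\simeq1$ reads $\Omega^2\simeq0$.

\begin{lemma}\label{lem:nec}
If the class of $S$ is algebraically realizable, then $S$ has a coherent partial lift.
\end{lemma}

\begin{proof}
Let $(G,\iota)$ be an $\iota$-complex in the class of $S$. After a homotopy equivalence we may assume that $G$ is reduced. Choose almost local maps $f\colon S\to G$ and $g\colon G\to S$. By Lemma~\ref{lem:rigid} we may replace $g$ with $(gf)^{-1}g$, so that $gf=1$. Then $G=S\oplus A$ as complexes, where $A=\ker g$.

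Since $\Omega f\equiv f\omega_0$ and $g\Omega\equiv\omega_0g$, we have
\begin{equation}\label{eq:block}
\Omega=\begin{pmatrix}\omega&U\beta\\U\gamma&\omega_A\end{pmatrix},\qquad\omega\equiv\omega_0.
\end{equation}
Here $\omega,\omega_A,\beta,\gamma$ are chain maps, and $\beta$ and $\gamma$ have degree $2$. Three blocks of the relation $\Omega^2\simeq0$ give
\[
\omega^2\simeq U^2\beta\gamma,\qquad U\omega\beta\simeq U\beta\omega_A,\qquad U\omega_A\gamma\simeq U\gamma\omega.
\]
Put $t=\beta\gamma$. The first relation says that $(\omega,t)$ is a partial lift. The other two give $U\omega t\simeq U\beta\omega_A\gamma\simeq Ut\omega$, which is coherence.
\end{proof}

\begin{lemma}\label{lem:suf}
If $S$ has a coherent partial lift, then its class contains an $\iota$-complex with $4n+3$ generators.
\end{lemma}

\begin{proof}
Let $(\omega,t)$ be a coherent partial lift. On two copies of $S$, the matrix
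\[
\begin{pmatrix}\omega&Ut\\U&\omega\end{pmatrix}
\]
squares to a null-homotopic map. The homology of that complex has rank two, so we first make the second copy torsion.

For $N\ge\max|b_k|$, let $S_N$ be obtained from $S$ by adding a generator $e$ of degree $1-2N$ with $\partial e=U^NT_0$. Let $q\colon S\to S_N$ be the inclusion. The homology of $S_N$ is the torsion of $H_*(S)$ together with a copy of $\F[U]/(U^N)$ in even degrees.

The coefficient of $T_0$ in $\omega T_0$ is a constant, and it vanishes because $\omega\equiv\omega_0$. The coefficient of $T_0$ in $tT_0$ vanishes because $t$ has degree $4$. Hence the cycles $\omega T_0$ and $tT_0$ are combinations of targets of $\partial$-arrows, and $U^N$ times either of them is a boundary in $S$. Sending $e$ to a bounding chain extends $\omega$ and $t$ to chain maps
\[
\omega_N\colon S_N\to S_N,\quad t_N\colon S_N\to S,\qquad\omega_Nq=q\omega,\quad t_Nq=t.
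\]

The odd-degree homology of $S$ and of $S_N$ is finite-dimensional and independent of $N$. Choose $N$ so large that it vanishes in degrees at most $3-2N$. We claim:
\begin{quote}
If $\phi$ is a chain map of degree $0$ or $2$ from $S_N$ to $S$ or to $S_N$, and $\phi q\simeq0$, then $\phi\simeq0$.
\end{quote}
Indeed, write $\phi q=[\partial,K]$. Then $\phi(e)+U^NK(T_0)$ is a cycle of degree $1-2N$ or $3-2N$, so it equals $\partial z$ for some $z$. Setting $K(e)=z$ gives $\phi=[\partial,K]$.

Now let $G=S\oplus S_N$, with the degrees in the second summand raised by $2$. Define a chain map of degree $0$ by
\[
\Omega=\begin{pmatrix}\omega&Ut_N\\Uq&\omega_N\end{pmatrix}.
\]
Its square is
\[
\Omega^2=\begin{pmatrix}\omega^2+U^2t&U(\omega t_N+t_N\omega_N)\\0&\omega_N^2+U^2qt_N\end{pmatrix}.
\]
The upper left entry is null-homotopic by assumption. After composition with $q$, the two entries on the right become $U[\omega,t]$ and $q(\omega^2+U^2t)$. Both are null-homotopic, the first by coherence. The claim now gives $\Omega^2\simeq0$.

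Since $H_*(S_N)$ is torsion, $(G,1+\Omega)$ is an $\iota$-complex. Modulo $U$, the map $\Omega$ is block diagonal with first block $\omega_0$. So the inclusion $S\to G$ and the projection $G\to S$ are almost local maps. Finally, $G$ has $2(2n+1)+1$ generators.
\end{proof}

\begin{lemma}\label{lem:lin}
The complex $S$ has a coherent partial lift if and only if \eqref{eq:sign} holds and \eqref{eq:sys} has a solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:maps}, a chain map $\omega\equiv\omega_0$ exists if and only if $\omega_0\in\cL$. If $\omega_0u=v$ and $\lambda(u)=\lambda(v)$, then \eqref{eq:L} would require $\omega_0u'=v'$. This is impossible, as the indices of $u'$ and $v'$ differ by $3$. Therefore $\omega_0\in\cL$ is equivalent to the sign rule, which we assume from now on.

The chain maps $\omega\equiv\omega_0$ are the maps $\widehat\omega_0+Uf$, where $f$ is a chain map of degree $2$. Their coefficients of $U^1$ are thus exactly the matrices $W\in W_0+\cL$ of degree $2$.

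Suppose that $(\omega,t)$ is a coherent partial lift, say
\[
\omega^2+U^2t=[\partial,J],\qquad U[\omega,t]=[\partial,K].
\]
Let $H$ be the reduction of $J$. The coefficient of $U^1$ in the first equation is $[\omega_0,W]=[\partial_1,H]$. Taking the commutator of that equation with $\omega$ gives
\[
[\partial,[\omega,J]]=U^2[\omega,t]=U[\partial,K].
\]
So $[\omega,J]+UK$ is a chain map, and its reduction $[\omega_0,H]$ lies in $\cL$.

Conversely, let $(W,H)$ solve \eqref{eq:sys}. The matrices $W_0$, $\partial_1$ and $\omega_0$ have degrees $2$, $1$ and $0$. Passing to homogeneous components, we may assume that $W$ has degree $2$ and $H$ has degree $1$. Choose a chain map $\omega$ congruent to $\omega_0+UW$ modulo $U^2$.

The chain map $\omega^2+[\partial,H]$ vanishes modulo $U^2$, so it equals $U^2t$ for a chain map $t$. Since $[\omega_0,H]\in\cL$, we can write $[\omega,H]=Z+UK$ with $Z$ a chain map. Then
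\[
U^2[\omega,t]=[\partial,[\omega,H]]=U[\partial,K].
\]
Dividing by $U$ shows that $(\omega,t)$ is coherent.
\end{proof}

In many cases the system can be solved by inspection.

\begin{definition}\label{def:good}
A fold $u\to v$ is \emph{good} if $I(u)>I(v)$ lexicographically after the first entry of each itinerary is deleted.
\end{definition}

\begin{corollary}\label{cor}
Suppose that $S$ satisfies the sign rule. If every fold is good, then the class of $S$ is algebraically realizable. The converse holds when $|b_k|\ge2$ for all $k$.
\end{corollary}

\begin{proof}
Given a fold $u\to v$, put $(x_1,y_1)=(u',v')$. At step $i$, compare $x_i$ and $y_i$, using $\mu$ if $i$ is odd and $\lambda$ if $i$ is even. If the values agree, define $(x_{i+1},y_{i+1})$ to be $(x_i^*,y_i^*)$ for odd $i$ and $(x_i',y_i')$ for even $i$.

The indices of $x_i$ and $y_i$ differ by $2i+1$. In particular, equal values are never zero, so each step is defined. The process stops at a pair $(x_r,y_r)$ with different values. The fold is good exactly when the value at $x_r$ is the larger one.

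Suppose that the fold is good, and let $R=\sum_{i\le r}E_{y_ix_i}$. Grouping the terms in pairs $(1,2),(3,4),\dots$ shows that $R$ satisfies \eqref{eq:M}. Grouping them in pairs $(2,3),(4,5),\dots$ shows that $R+E_{v'u'}\in\cL$. If all folds are good, let $W$ be the sum of their matrices $R$. Then $(W,0)$ solves \eqref{eq:sys}.

Conversely, suppose that all $|b_k|\ge2$ and that $(W,H)$ solves \eqref{eq:sys}. Then $\partial_1=0$, so $W$ satisfies \eqref{eq:M}. Fix a fold. Since $\lambda(u')<\lambda(v')$ and $W+W_0\in\cL$, we have $W_{y_1x_1}=1$.

Every nonzero entry of $W_0$ joins indices that differ by $3$. So $W$ and $W+W_0$ agree at $(x_i,y_i)$ for $i\ge2$. Applying \eqref{eq:M} and \eqref{eq:L} alternately gives $W_{y_ix_i}=1$ for all $i\le r$. At $i=r$, the same conditions force the value at $x_r$ to be the larger one.
\end{proof}

\begin{algorithm}\label{alg}
The input is a standard complex.
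\begin{enumerate}
\item Check the sign rule. If it fails, the class is not realizable.
\item Compare the two itineraries at each fold. If all folds are good, the class is realizable. If some fold is not good and no $b_k$ equals $\pm1$, it is not realizable.
\item In the remaining case, apply Gaussian elimination to \eqref{eq:sys}, which has $2(2n+1)^2$ unknowns. The class is realizable exactly when there is a solution.
\end{enumerate}
Correctness follows from Proposition~\ref{prop} and Corollary~\ref{cor}. When the answer is positive, the proofs of Lemmas~\ref{lem:lin} and~\ref{lem:suf} construct an explicit $\iota$-complex.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The criterion is Proposition~\ref{prop}, and the number of generators comes from Lemma~\ref{lem:suf}. The remaining assertions are Algorithm~\ref{alg} and Corollary~\ref{cor}.
\end{proof}

\section{Examples}

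We work out one lift explicitly, and then treat two families that need the last step of the algorithm.

\subsection{The class of $C(-,2,-,-4)$}

This complex satisfies the sign rule and has no folds. By Example~\ref{ex:basic}, a realization needs additional generators. Write $Y_0,\dots,Y_4$ for the basis of the second copy, and add $e$ with $\partial e=U^4Y_0$. The formulas of Lemma~\ref{lem:suf} give
\begin{align*}
\Omega T_0&=T_1+UY_0,&\Omega T_3&=UY_3,&\Omega Y_1&=U^2Y_4,\\
\Omega T_1&=U^2T_4+UY_1,&\Omega T_4&=UY_4,&\Omega Y_2&=Y_3,\\
\Omega T_2&=T_3+UY_2,&\Omega Y_0&=Y_1+UT_4,&\Omega e&=U^2Y_2+UT_3,
\end{align*}
and $\Omega Y_3=\Omega Y_4=0$. One checks directly that $[\partial,\Omega]=0$ and $\Omega^2=0$.

\subsection{The class of $C(-,1,-,-m-1,-,m,-,1)$}\label{sec:N}

Let $m\ge2$ and call this complex $N_m$. Both $N_m$ and the complex $P_m$ of Theorem~\ref{thm:pin} satisfy the sign rule. Each has a single fold, $T_4\to T_5$. Abbreviating $E_{T_iT_j}$ to $E_{ij}$, both have
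\[
\omega_0=E_{10}+E_{32}+E_{54}+E_{76},\qquad\partial_1=E_{12}+E_{78},\qquad W_0=E_{63}.
\]
The fold is not good, since $\mu(T_3)<\mu(T_6)$.

For either complex, the matrices
\begin{equation}\label{eq:sol}
W=E_{63},\qquad H=E_{61}+E_{83}
\end{equation}
satisfy $[\omega_0,W]=E_{73}+E_{62}=[\partial_1,H]$. As in the proof of Lemma~\ref{lem:lin}, it follows that both complexes have partial lifts.

Now let $(W,H)$ be any solution of the first two conditions in \eqref{eq:sys}. We have $W_{63}=1$, because $\lambda(T_3)<\lambda(T_6)$. The $(6,2)$ entry of $[\omega_0,W]=[\partial_1,H]$ reads $W_{63}=H_{61}$. Consequently, for both complexes,
\begin{equation}\label{eq:forced}
[\omega_0,H]_{60}=H_{61}=1.
\end{equation}

In $N_m$ we have $\lambda(T_0)=0<1/m=\lambda(T_6)$, so \eqref{eq:forced} violates \eqref{eq:L}. Thus $N_m$ has a partial lift but no coherent one. Its class contains no $\iota$-complex, and hence is not the class of any homology sphere.

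\subsection{The class of $C(-,1,-,m,-,-m-1,-,1)$}\label{sec:P}

In $P_m$ we have $\lambda(T_6)<0$. The solution \eqref{eq:sol} gives
\[
[\omega_0,H]=E_{82}+E_{71}+E_{60}\in\cL.
\]
So the class of $P_m$ is algebraically realizable, although its fold is not good. It remains to show that it does not come from a $\Pin$-space.

A \emph{space of type SWF} is a finite pointed $\Pin$-CW complex $X$ whose $S^1$-fixed set is a sphere and on which $\Pin$ acts freely away from that set. The Seiberg--Witten Floer spectrum of a homology sphere is a formal desuspension of such a space \cite{Man}. As in \cite{Sto}, the reduced cellular chain complex $\widetilde C_*(X;\F)$ is a differential graded module over
\[
C_*(\Pin)=\F\langle s,j\rangle/(s^2,\ j^4+1,\ sj+j^3s),
\]
where $\deg j=0$, $\deg s=1$, and the boundary of $s$ is $1+j^2$.

Let $\sigma=s(1+j^2)$, the fundamental class of $S^1$. Write $\partial_X$ for the cellular differential, and define
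\[
C(X)=\widetilde C_*(X;\F)\otimes\F[U],\qquad\partial=\partial_X+U\sigma,\qquad\iota=j.
\]
Let $\Phi$ denote the derivative of the matrix $\partial$ with respect to $U$, so that $\Phi=\sigma$. With $J=s$, the relations in $C_*(\Pin)$ give $\partial^2=0$, $[\partial,\iota]=0$ and
\begin{equation}\label{eq:pin}
[\partial,J]=1+\iota^2,\qquad[\iota,J]=\Phi\iota.
\end{equation}
After inverting $U$, each free cell contributes an acyclic complex, so $U^{-1}H_*(C(X))$ has rank one. Thus $C(X)$ is an $\iota$-complex after a grading shift. We call it \emph{the $\iota$-complex of $X$}.

The second identity in \eqref{eq:pin} is a chain-level form of the relation $Q^3=0$ in $H^*(B\Pin;\F)$; compare the higher products studied by Lin \cite{Lin}. It determines the matrix $[\omega_0,H]$ that \eqref{eq:sys} leaves free.

\begin{lemma}\label{lem:pin}
Let $(C,\iota)$ be an $\iota$-complex in the class of $S$, and suppose that some $J$ satisfies \eqref{eq:pin}. Then there are $W\in W_0+\cL$ and $H$ with
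\[
[\omega_0,W]=[\partial_1,H]\qquad\text{and}\qquad[\omega_0,H]=\partial_1(1+\omega_0).
\]
\end{lemma}

\begin{proof}
Split $C$ into a reduced complex $G$ and a contractible one. Let $i\colon G\to C$ and $\pi\colon C\to G$ be the inclusion and the projection. Choose $K$ with $1+i\pi=[\partial,K]$, $Ki=0$ and $\pi K=0$. Put
\[
\iota_G=\pi\iota i,\qquad J_G=\pi(J+\iota K\iota)i,\qquad M=\pi(\iota KJ+JK\iota+\iota K\iota K\iota)i.
\]
Expanding and using \eqref{eq:pin}, we find
\[
[\partial,J_G]=1+\iota_G^2,\qquad[\iota_G,J_G]=\pi\Phi\iota i+[\partial,M].
\]
Let $\Phi_G$ be the derivative of the differential of $G$. Differentiating $\pi\partial=\partial\pi$ with respect to $U$ shows that $\pi\Phi\simeq\Phi_G\pi$. Since $G$ is reduced, null-homotopic endomorphisms of $G$ vanish modulo $U$, and $\Phi_G\equiv\partial/U$. Hence
\begin{equation}\label{eq:red}
[\iota_G,J_G]\equiv(\partial/U)\,\iota_G.
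\end{equation}

Write $G=S\oplus A$ as in \eqref{eq:block}. Let $W$ be the coefficient of $U^1$ in $\omega$, and let $H$ be the reduction of the $S$-block of $J_G$. As in Lemma~\ref{lem:lin}, we have $W\in W_0+\cL$. The $S$-block of $[\partial,J_G]=\Omega^2$ gives $[\omega_0,W]=[\partial_1,H]$. Both $\iota_G$ and $\partial/U$ are block diagonal modulo $U$, so the $S$-block of \eqref{eq:red} is the second equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
We saw above that the class of $P_m$ is algebraically realizable. Suppose that it contains $C(X)$, and take $W$ and $H$ from Lemma~\ref{lem:pin}. The image of $\partial_1$ is spanned by $T_1$ and $T_7$, so the $(6,0)$ entry of $[\omega_0,H]=\partial_1(1+\omega_0)$ is zero. This contradicts \eqref{eq:forced}.
\end{proof}

\begin{thebibliography}{HHSZ22}

\bibitem[ADS93]{ADS}
M. Auslander, S. Ding and \O. Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993).

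\bibitem[DHST23]{DHST}
I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{An infinite-rank summand of the homology cobordism group}, Duke Math. J. \textbf{172} (2023).

\bibitem[Eis80]{Eis}
D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).

\bibitem[HHSZ20]{HHSZ1}
K. Hendricks, J. Hom, M. Stoffregen and I. Zemke, \emph{Surgery exact triangles in involutive Heegaard Floer homology}, arXiv preprint (2020).

\bibitem[HHSZ22]{HHSZ2}
K. Hendricks, J. Hom, M. Stoffregen and I. Zemke, \emph{On the quotient of the homology cobordism group by Seifert spaces}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022).

\bibitem[HM17]{HM}
K. Hendricks and C. Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. \textbf{166} (2017).

\bibitem[HMZ18]{HMZ}
K. Hendricks, C. Manolescu and I. Zemke, \emph{A connected sum formula for involutive Heegaard Floer homology}, Selecta Math. \textbf{24} (2018).

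\bibitem[Lin17]{Lin}
F. Lin, \emph{$\mathrm{Pin}(2)$-monopole Floer homology, higher compositions and connected sums}, J. Topol. \textbf{10} (2017).

\bibitem[Man16]{Man}
C. Manolescu, \emph{$\mathrm{Pin}(2)$-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. \textbf{29} (2016).

\bibitem[Pop23]{Pop}
D. Popovi\'c, \emph{Algebraic realizability of knot Floer-like complexes}, arXiv preprint (2023).

\bibitem[Ros20]{Ros}
D. Rostovtsev, \emph{Almost $\iota$-complexes as immersed curves}, arXiv preprint (2020).

\bibitem[Sto20]{Sto}
M. Stoffregen, \emph{$\mathrm{Pin}(2)$-equivariant Seiberg--Witten Floer homology of Seifert fibrations}, Compos. Math. \textbf{156} (2020).

\end{thebibliography}

\end{document}
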